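\documentclass[a4paper, 12pt]{amsart}

\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title[Beatty Sequences]
{Short Proofs for Expansions of the Group of Integers by Beatty Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r>1$ be irrational and let $P_r$ consist of the numbers $\floor{nr}$ with $n$ a nonzero integer. G\"unayd\i n and \"Ozsahakyan proved quantifier elimination for $(\Z,+,P_r)$, axiomatized it, showed that its infinite definable subsets have bounded gaps, and showed that no structure lies strictly between it and $(\Z,+)$. We give short, self-contained proofs of all four results, using only the density of irrational rotations and the compactness of the circle.
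\end{abstract}

\maketitle

\section{Introduction}
Fix an irrational number $r>1$, and put
 \[
  P_r:=\big\{\floor{nr}:n\in\Z\setminus\{0\}\big\},\qquad \fZ:=(\Z,+,-,0,1,P_r).
 \]
We regard $\fZ$ as a structure in the language $L_P=\{+,-,0,1,P\}$. Its model theory was worked out by G\"unayd\i n and \"Ozsahakyan in \cite{GO}. The purpose of this paper is to reprove their central result, a quantifier elimination theorem, and the three theorems that rest on it. The first of these concerns gaps.

\begin{theorem}\label{th_gaps}
For each infinite $X\subseteq\Z$ definable in $\fZ$, there is $N\geq1$ such that $X$ meets every set of $N$ consecutive integers.
\end{theorem}

In an abelian group $M$ with a subset $P$, define, for $m\geq1$,
 \[
  D_{m,+}:=\{my:y\in P\},\qquad D_{m,-}:=\{my:y\in M\setminus P\}.
 \]
Let $L_\pm$ consist of $+,-,0,1$ and symbols for these sets. We identify $P$ with $D_{1,+}$, and we read $L_\pm$-formulas in $L_P$-structures through these definitions.

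\begin{theorem}\label{th_qe}
The theory of $\fZ$ eliminates quantifiers in $L_\pm$.
\end{theorem}

For $\vec k\in\Z^n$ and $I\subseteq\{1,\dots,n\}$, the \emph{pattern formula} $\phi_{\vec k,I}(\vec x)$ is
 \[
  \exists y\Big(\bigwedge_{i\in I}x_i+k_iy\in P\wedge\bigwedge_{i\notin I}x_i+k_iy\notin P\Big).
 \]

\begin{theorem}\label{th_ax}
There are quantifier-free $L_\pm$-formulas $\psi_{\vec k,I}(\vec x)$ such that the theory of $\fZ$ is axiomatized by:
 \begin{enumerate}
  \item the theory of $(\Z,+,-,0,1)$;
  \item the sentences $\forall\vec x\,\big(\phi_{\vec k,I}(\vec x)\leftrightarrow\psi_{\vec k,I}(\vec x)\big)$ for all $\vec k$ and $I$;
  \item the sentences $k\in P$ for $k\in P_r$, and $k\notin P$ for $k\in\Z\setminus P_r$.
 \end{enumerate}
\end{theorem}

As in \cite{GO}, (1) and (2) already give quantifier elimination. Remarks~\ref{choice_rem} and \ref{language_rem} address two points about the choice of $\psi_{\vec k,I}$ that need care.

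\begin{theorem}\label{th_reducts}
If $X\subseteq\Z^n$ is definable in $\fZ$ but not in $(\Z,+)$, then $(\Z,+,X)$ defines $P_r$.
\end{theorem}

The proofs in \cite{GO} use a calculus of roots and intervals in the unit circle, a back-and-forth system between saturated models, and, for Theorem~\ref{th_reducts}, a case analysis of finite unions of convex sets. Three observations replace these. Equality can be expressed using $P$ (Lemma~\ref{zero}). On a small box, $P$ detects the sign of a linear form in fractional parts (Lemma~\ref{linear}). Finally, a single inclusion between translates reduces any finite union of arcs to one short arc, up to a finite rotation group (Lemma~\ref{erosion}).

\medskip\noindent
Several ideas are retained from \cite{GO}: the passage to the circle, the separate treatment of witnesses at endpoints, the splitting into residue classes, and the induction on dimension in the last section. Expressing linear inequalities between fractional parts without quantifiers and then applying Fourier--Motzkin elimination is a method of Khani, Valizadeh and Zarei \cite{KVZ}. They work in a stronger language, with a symbol for a function $x\mapsto\floor{\alpha x}$. Lemma~\ref{linear} makes the method available with the predicate alone.

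\medskip\noindent
Tran and Walsberg \cite{TW} studied $\Z$ with the cyclic order induced by an irrational rotation, a structure interdefinable with $\fZ$. They described its unary definable sets by quoting quantifier elimination for ordered abelian groups \cite{We}, proved dp-minimality, and asked about its reducts. Alouf \cite{Al} extended Theorem~\ref{th_gaps} to all dp-minimal expansions of $(\Z,+)$ not defining the ordering, and gave a criterion for such an expansion to define a cyclic order. The analogue of Theorem~\ref{th_reducts} for $(\Z,+,<)$ is due to Conant \cite{Co}; Alouf and d'Elb\'ee \cite{AD} reproved it using stability theory. None of these results is used below.

\medskip\noindent
Section~\ref{circle_section} contains the lemma on arcs, and Section~\ref{beatty_section} removes the quantifier from pattern formulas. Theorems~\ref{th_qe} and \ref{th_ax} are proved in Section~\ref{qe_section}, Theorem~\ref{th_gaps} in Section~\ref{definable_section}, and Theorem~\ref{th_reducts} in Section~\ref{reducts_section}.

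\medskip\noindent
\emph{Notations and Conventions.} Definable means definable with parameters; in $\fZ$ every element is named by a term. Terms are identified with affine forms with integer coefficients. A \emph{basic formula} is a Boolean combination of formulas $t\in P$ with $t$ a term, and a \emph{basic set} is a subset of some $\Z^n$ defined by one. We write $m\mid t$ for the quantifier-free formula $D_{m,+}(t)\vee D_{m,-}(t)$.

\section{The Circle and Its Arcs}\label{circle_section}
Let $\T=\R/\Z$ and $\theta=1/r$. For $x\in\Z$, put
 \[
  h(x):=x\theta+\Z\in\T,\qquad \rho(x):=x\theta-\floor{x\theta}\in[0,1).
 \]
As $\theta$ is irrational, the homomorphism $h$ is injective, and $h(m\Z+b)$ is dense in $\T$ for all $m\geq1$ and $b\in\Z$. We use the same notation for real numbers and intervals as for their images in $\T$. An \emph{arc} is the image of an interval of length strictly between $0$ and $1$. An \emph{arc system} is a nonempty finite union of pairwise disjoint closed arcs.

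\begin{lemma}\label{erosion}
For each arc system $U$ there is $m\geq1$ with the following property. For all sufficiently small $\delta>0$, the set $U\cap(U+\delta)$ is an arc system, and for $t\in\T$,
 \[
  U\cap(U+\delta)\subseteq U+t\iff t\in\tfrac1m\Z+[0,\delta].
 \]
\end{lemma}

\begin{proof}
Let $[a_i,b_i]$ be the arcs of $U$. The group $H=\{t:U+t=U\}$ is finite, since its elements carry $a_1$ to some $a_i$. Hence $H=\frac1m\Z/\Z$ for some $m$. Take $\epsilon>0$ smaller than the length of every arc of $U$ and of every gap between them. For $0<\delta<\epsilon$ we have
 \[
  U_\delta:=U\cap(U+\delta)=\bigcup_i\,[a_i+\delta,b_i].
 \]
The set $K_\delta:=\{t\in\T:U_\delta\subseteq U+t\}$ is closed and invariant under $H$.

A real $t$ with $|t|<\epsilon$ lies in $K_\delta$ exactly when $0\leq t\leq\delta$. Indeed, these values of $t$ clearly work. If $t<0$, then $b_1-t$ lies in a gap, and if $t>\delta$, then $a_1+\delta-t$ does.

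It remains to show that $K_\delta\subseteq H+(-\epsilon,\epsilon)$ for small $\delta$. The sets $K_\delta$ shrink as $\delta$ decreases to $0$. If $t$ lies in all of them, then $U\subseteq U+t$, and equality holds because the two arc systems have the same total length. So $\bigcap_\delta K_\delta=H$, and the inclusion follows by compactness.
\end{proof}

\section{Beatty Sequences and Patterns}\label{beatty_section}
Throughout this section we work in $\fZ$. For $n\neq0$, the equation $x=\floor{nr}$ means $x<nr<x+1$, that is, $n-\theta<x\theta<n$. No integer $x$ satisfies these inequalities for $n=0$. This gives the classical description
 \begin{equation}\label{arc}
  x\in P\iff x\theta\in(-\theta,0)+\Z.
 \end{equation}
The endpoints of this arc are $h(-1)$ and $h(0)$. By symmetry of the arc, $x\in P$ if and only if $-1-x\in P$.

Our first lemma is an instance of Dirichlet's pigeonhole argument.

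\begin{lemma}\label{zero}
Every integer $x$ satisfies the formula
 \[
  \zeta(x):\qquad x\neq0\ \leftrightarrow\bigvee_{0<|k|<r}kx\in P.
 \]
\end{lemma}

\begin{proof}
We have $0\notin P$. If $x\neq0$, the distinct points $h(jx)$, $0\leq j\leq\floor r$, cut $\T$ into more than $r$ arcs. One of them, say from $h(ix)$ to $h(jx)$, has length less than $\theta$. Then $(i-j)x\in P$ by \eqref{arc}.
\end{proof}

\begin{lemma}\label{linear}
Let $\lambda(\vec x)=a_1\rho(x_1)+\dots+a_n\rho(x_n)+b\theta+c$, where $a_1,\dots,a_n,b,c\in\Z$. Then $\{\vec x\in\Z^n:\lambda(\vec x)<0\}$ is basic.
\end{lemma}

\begin{proof}
Put $\eta=\min\{\theta,1-\theta\}$ and $t(\vec x)=a_1x_1+\dots+a_nx_n+b$. Since $\lambda(\vec x)\equiv t(\vec x)\theta\pmod1$, we get from \eqref{arc} that
 \begin{equation}\label{sign}
  \text{if }|\lambda(\vec x)|<\eta,\text{ then }\quad\lambda(\vec x)<0\iff t(\vec x)\in P.
 \end{equation}
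Choose $d\in\Z$ such that $\delta:=\rho(d)$ satisfies $0<\delta\,(1+\sum_i|a_i|)<\eta$. Again by \eqref{arc},
 \[
  \rho(x)<\delta\iff x\notin P\wedge x-d\in P.
 \]
Replacing $x$ by $x-jd$ and by $x+d$, we see that the preimages under $\rho$ of the intervals $[j\delta,(j+1)\delta)$, for $0\leq j<\floor{1/\delta}$, and of $[1-\delta,1)$ are basic. These intervals cover $[0,1)$. Taking products, we cover $\Z^n$ by finitely many basic sets, on each of which any two values of $\lambda$ differ by less than $\eta$.

Consider one of these sets. If the truth value of $\lambda<0$ is constant on it, there is nothing to prove there. Otherwise $\lambda$ takes both a negative and a nonnegative value on it. Then $|\lambda|<\eta$ on the whole set, and \eqref{sign} applies.
\end{proof}

\begin{proposition}\label{pattern}
Every pattern formula is equivalent in $\fZ$ to a quantifier-free $L_\pm$-formula.
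\end{proposition}

\begin{proof}
Conjuncts with $k_i=0$ can be moved outside the quantifier. If $k_i<0$, we may replace $x_i+k_iy$ by $(-1-x_i)-k_iy$. So assume that all $k_i$ are positive. Put
 \[
  (\sigma_i,\alpha_i,\beta_i):=
  \begin{cases}
   (+,\,-\theta,\,0)&\text{if }i\in I,\\
   (-,\,0,\,1-\theta)&\text{if }i\notin I.
  \end{cases}
 \]
Call a witness $y$ for $\phi_{\vec k,I}(\vec x)$ \emph{extreme} if $x_i+k_iy=e$ for some $i$ and some $e\in\{0,-1\}$. Solving this equation for $y$, we see that an extreme witness exists exactly when
 \[
  \bigvee_{i}\ \bigvee_{e\in\{0,-1\}}\Big(k_i\mid e-x_i\ \wedge\ \bigwedge_j D_{k_i,\sigma_j}\big(k_ix_j+k_j(e-x_i)\big)\Big).
 \]

By \eqref{arc}, the other witnesses are the integers $y$ for which $u=\rho(y)$ satisfies
 \begin{equation}\label{open}
  \rho(x_i)+k_iu\in(\alpha_i,\beta_i)+\Z\quad\text{for all }i.
 \end{equation}
The real solutions $u$ of \eqref{open} form an open set invariant under $\Z$. By density, such a witness exists if and only if there is a real solution, which may be taken in $[0,1)$. This happens if and only if, for some integers $l_i$ with $0\leq l_i\leq k_i+1$, the real intervals
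 \[
  \Big(\frac{\alpha_i+l_i-\rho(x_i)}{k_i},\ \frac{\beta_i+l_i-\rho(x_i)}{k_i}\Big)
 \]
have a common point. Finitely many open intervals have a common point exactly when each left endpoint is smaller than each right endpoint. After clearing denominators, each of these comparisons is basic by Lemma~\ref{linear}.
\end{proof}

\section{Quantifier Elimination and Axiomatization}\label{qe_section}
Let $T_0$ be the theory of $(\Z,+,-,0,1)$ together with $\forall x\,\zeta(x)$. Every model $M$ of $T_0$ is torsion-free and, for each $m\geq1$, is the disjoint union of the cosets $mM+b$ with $0\leq b<m$.

\begin{lemma}\label{rescale}
Let $\varphi(\vec x)$ be a quantifier-free $L_\pm$-formula. The following hold modulo $T_0$.
 \begin{enumerate}
  \item There is $N\geq1$ such that, for every integer tuple $\vec b$, the formula $\varphi(N\vec x+\vec b)$ is equivalent to a basic formula.
  \item For every $N\geq1$ and integer tuple $\vec b$, the formula $\exists\vec x\,(\vec z=N\vec x+\vec b\wedge\varphi(\vec x))$ is equivalent to a quantifier-free $L_\pm$-formula.
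 \end{enumerate}
\end{lemma}

\begin{proof}
Use $\zeta$ to remove all equations from $\varphi$. Each remaining atomic formula has the form $D_{m,\pm}(s(\vec x)+c)$, with $s$ linear and $c\in\Z$.

(1) Let $N$ be a common multiple of the indices $m$ that occur. The substitution turns $s(\vec x)+c$ into $Ns(\vec x)+c'$ with $c'\in\Z$. If $m$ does not divide $c'$, the atomic formula becomes false. Otherwise it says that the term $\frac Nm s(\vec x)+\frac{c'}m$ is in $P$, or that it is not, according to the sign.

(2) Replace each $D_{m,\pm}(s(\vec x)+c)$ by $D_{Nm,\pm}(s(\vec z-\vec b)+Nc)$, and add the conjuncts $N\mid z_i-b_i$.
\end{proof}

We now choose the formulas $\psi_{\vec k,I}$. The two pattern formulas with $n=1$ and $k_1=1$ are $\exists y\,(x_1+y\in P)$ and $\exists y\,(x_1+y\notin P)$. Both hold of every integer, so by Lemma~\ref{zero} we may take $\psi_{\vec k,I}=\zeta(x_1)$ for both. In all other cases let $\psi_{\vec k,I}$ be any quantifier-free $L_\pm$-formula equivalent to $\phi_{\vec k,I}$ in $\fZ$, as provided by Proposition~\ref{pattern}.

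Let $T$ consist of the axioms (1) and (2) of Theorem~\ref{th_ax}. Then $\fZ\models T$. In any model of $T$, each element satisfies one of the two pattern formulas above, with $y=0$. Hence $T$ implies $T_0$. The next result contains Theorem~\ref{th_qe}.

\begin{theorem}\label{QE}
The theory $T$ eliminates quantifiers in $L_\pm$.
\end{theorem}

\begin{proof}
It suffices to treat $\exists y\,\varphi(\vec z,y)$ with $\varphi$ quantifier-free. Take $N$ for $\varphi$ as in Lemma~\ref{rescale}(1). Splitting into residue classes, we write our formula as the disjunction of the formulas
 \[
  \exists\vec x\,\Big(\vec z=N\vec x+\vec b\ \wedge\ \exists y\,\varphi(N\vec x+\vec b,Ny+c)\Big),
 \]
where $c$ and the entries of $\vec b$ range over $\{0,\dots,N-1\}$. Here $\varphi(N\vec x+\vec b,Ny+c)$ is equivalent to a basic formula. Putting that in disjunctive normal form turns $\exists y\,\varphi(N\vec x+\vec b,Ny+c)$ into a disjunction of pattern formulas evaluated at terms in $\vec x$. So the axioms (2) remove $\exists y$, and then Lemma~\ref{rescale}(2) removes $\exists\vec x$.
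\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_ax}]
The axioms hold in $\fZ$. By Theorem~\ref{QE} and Lemma~\ref{rescale}(1), every sentence is equivalent modulo $T$ to a Boolean combination of sentences $k\in P$ with $k\in\Z$. The axioms (3) decide these.
\end{proof}

\begin{remark}\label{choice_rem}
The proof works for an arbitrary choice of quantifier-free equivalents $\psi_{\vec k,I}$, provided $\forall x\,\zeta(x)$ is added as an axiom. Some such precaution is necessary. By Lemma~\ref{zero}, all $\psi_{\vec k,I}$ could be chosen without equality. Consider $\Z\oplus\Q$, with $1$ interpreted as $(1,0)$ and $P$ as $P_r\times\Q$. Its projection onto $\Z$ preserves the truth value of every $L_\pm$-formula without equality. It would therefore satisfy (1)--(3), although $\zeta$ fails at $(0,1)$.
\end{remark}

\section{Definable Sets}\label{definable_section}
Theorem~\ref{th_qe} and Lemma~\ref{rescale}(1) give the following normal form.

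\begin{corollary}\label{normal}
If $X\subseteq\Z^n$ is definable in $\fZ$, then there is $N\geq1$ such that $\{\vec x:N\vec x+\vec b\in X\}$ is basic for every $\vec b\in\Z^n$.
\end{corollary}

For $Y\subseteq\Z^{n+1}$ and $\vec a\in\Z^n$, write $Y_{\vec a}=\{y:(\vec a,y)\in Y\}$. By a \emph{hyperplane} we mean the set of solutions in $\Z^{n+1}$ of an equation $t(\vec x)+ky=e$, where $t$ is a term, $k,e\in\Z$ and $k\neq0$.

\begin{lemma}\label{fibers}
Let $n\geq0$ and let $Y\subseteq\Z^{n+1}$ be basic. There is a finite union $E$ of hyperplanes such that, for each $\vec a\in\Z^n$, one of the following holds:
 \begin{enumerate}
  \item $\Z\setminus E_{\vec a}$ is contained in $Y_{\vec a}$ or is disjoint from it;
  \item $Y_{\vec a}$ differs by a finite set from $h^{-1}(U)$ for some arc system $U$.
 \end{enumerate}
\end{lemma}

\begin{proof}
Write $Y$ as a Boolean combination of conditions $t_i(\vec x)+k_iy\in P$. Let $E$ be the union of the hyperplanes $t_i(\vec x)+k_iy=e$ with $k_i\neq0$ and $e\in\{0,-1\}$.

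Fix $\vec a$. By \eqref{arc}, $Y_{\vec a}=h^{-1}(S)$, where $S\subseteq\T$ is defined by the same Boolean combination of the conditions $h(t_i(\vec a))+k_iu\in(-\theta,0)$. Let $\Delta$ be the finite set of $u\in\T$ such that $h(t_i(\vec a))+k_iu\in\{0,-\theta\}$ for some $i$ with $k_i\neq0$. Then $h^{-1}(\Delta)=E_{\vec a}$, and each component of $\T\setminus\Delta$ is contained in $S$ or disjoint from it. If $S$ contains all of the components or none, then (1) holds. Otherwise (2) holds, with $U$ the closure of $S\setminus\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_gaps}]
By Corollary~\ref{normal}, some set $Y=\{x:Nx+b\in X\}$ is infinite and basic. By Lemma~\ref{fibers} with $n=0$, it contains $h^{-1}(J)$ for some open arc $J$. The arcs $J-h(j)$, $j\in\Z$, cover $\T$ by density. By compactness, those with $|j|\leq l$ suffice, for some $l$. Thus $Y$ meets every set of $2l+1$ consecutive integers, and $X$ meets every set of $N(2l+1)$ consecutive integers.
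\end{proof}

In particular, $\fZ$ does not define the set of positive integers, and hence does not define the ordering.

\begin{remark}\label{language_rem}
The formulas $\psi_{\vec k,I}$ cannot all be quantifier-free in $L_P$, contrary to an assertion in Section~4 of the arXiv version of \cite{GO}. By Lemma~\ref{zero}, the formula $\exists y\bigwedge_{0<|k|<r}kx-2ky\notin P$ defines $2\Z$, and every quantifier-free $L_P$-formula defines a basic set. But an infinite basic subset of $\Z$ contains $h^{-1}(J)$ for an arc $J$, so it contains odd numbers.
\end{remark}

\section{No Reducts}\label{reducts_section}
We begin with the unary sets that arise in Lemma~\ref{fibers}(2).

\begin{proposition}\label{unary}
If $U$ is an arc system and $A=h^{-1}(U)$, then $(\Z,+,A)$ defines $P_r$.
\end{proposition}

\begin{proof}
Take $m$ as in Lemma~\ref{erosion}. Choose $d\equiv1\pmod m$ such that $\delta:=\rho(d)$ is positive, small enough for that lemma, and less than both $\theta$ and $1/m^2$. The set
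 \[
  B:=\{x\in\Z:A\cap(A+d)\subseteq A+x\}
 \]
is definable in $(\Z,+,A)$. Since $h(\Z)$ is dense in the arc system $U\cap(U+\delta)$ and $U+h(x)$ is closed, we have $x\in B$ if and only if $U\cap(U+\delta)\subseteq U+h(x)$. Hence
 \[
  B=h^{-1}\big(\tfrac1m\Z+[0,\delta]\big),\qquad\text{and so}\qquad mB=m\Z\cap h^{-1}([0,m\delta]),
 \]
where $mB=\{mx:x\in B\}$. We claim that
 \[
  C:=h^{-1}([0,\delta])=\{x\in B:x+jd\in mB\text{ for some }0\leq j<m\}.
 \]
Let $x\in B$, say $h(x)\in\frac im+[0,\delta]$ with $0\leq i<m$. Then $h(x+jd)\in\frac im+[0,m\delta]$ for all $0\leq j<m$. If $i=0$, choose $j$ with $x+jd\in m\Z$; then $x+jd\in mB$. If $i\neq0$, the arc $\frac im+[0,m\delta]$ misses $[0,m\delta]$ because $m\delta<1/m$, so no $j$ works. This proves the claim.

Thus $C$ is definable in $(\Z,+,A)$. So is $P_r\cup\{0,-1\}=h^{-1}([-\theta,0])$, which is the union of $C-d$ and the sets $C-1+jd$ with $0\leq j<\floor{\theta/\delta}$.
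\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_reducts}]
Let $X$ be definable in $\fZ$, and suppose that $\mathfrak R=(\Z,+,X)$ does not define $P_r$. We show by induction on $n$ that every subset of $\Z^n$ definable in $\mathfrak R$ is definable in $(\Z,+)$. The case $n=0$ is trivial.

Let $Y\subseteq\Z^{n+1}$ be definable in $\mathfrak R$, and take $N$ for $Y$ as in Corollary~\ref{normal}. The basic sets $\{\vec x:N\vec x+\vec b\in Y\}$ are definable in $\mathfrak R$, and $Y$ can be recovered in $(\Z,+)$ from finitely many of them. So we may assume that $Y$ is basic.

Let $W_1,\dots,W_l$ be the hyperplanes given by Lemma~\ref{fibers}, and let $W_0$ be the complement of their union. Each fiber $Y_{\vec a}$ is definable in $\mathfrak R$, so Proposition~\ref{unary} rules out alternative (2) of that lemma. Hence each fiber $(W_0)_{\vec a}$ is contained in $Y_{\vec a}$ or disjoint from it. The same holds for $W_1,\dots,W_l$, whose fibers have at most one point. If $\pi$ denotes the projection onto the first $n$ coordinates, it follows that
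 \[
  Y=\bigcup_{j=0}^l\Big(W_j\cap\big(\pi(Y\cap W_j)\times\Z\big)\Big).
 \]
Each $W_j$ is definable in $(\Z,+)$, and so is each $\pi(Y\cap W_j)$ by the induction hypothesis. Therefore $Y$ is definable in $(\Z,+)$.
\end{proof}

\end{document}
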